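\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newcommand{\U}{{\cal U}}
\newcommand{\N}{{\cal N}}

\begin{document}

\title{Berge-covers and small cores of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a bridgeless cubic graph $G$, let $\mu_3(G)$ be the least number of edges missed by three 1-factors. Berge conjectured that five 1-factors cover $E(G)$. This is known for $\mu_3(G)\le 3$, and for $\mu_3(G)\le 4$ if $G$ has no non-trivial 3-edge-cut. We raise these bounds to $5$ and $6$, respectively.

On the way we show that any two 1-factors with at most one common edge belong to a cover by five 1-factors, so that every counterexample is a strong snark. Under a condition on edge-cuts we also obtain such a cover from a cyclic core with up to 14 uncovered edges.
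\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges. The cubic graph $G$ is always connected, since covers can be built componentwise. We identify matchings, paths and circuits with their edge sets when convenient, and $\oplus$ denotes symmetric difference. The set of edges leaving $X\subseteq V(G)$ is $\partial_G(X)$, or simply $\partial(X)$. Both $|\partial(X)|$ and the number of edges of any 1-factor in $\partial(X)$ have the parity of $|X|$. A 3-edge-cut is {\em trivial} if one of its sides is a single vertex.

Given three 1-factors of $G$, let $E_i$ be the set of edges that lie in exactly $i$ of them. The least possible value of $|E_0|$ is denoted by $\mu_3(G)$. This parameter was introduced by Steffen \cite{Steffen} and is also called the colouring defect. A {\em Berge-cover} is a list of five 1-factors whose union is $E(G)$.

\begin{conjecture}[Berge]\label{Berge}
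Every bridgeless cubic graph has a Berge-cover.
\end{conjecture}

Mazzuoccolo \cite{Maz} showed that this is equivalent to the Berge-Fulkerson Conjecture. Steffen \cite{Steffen} proved it for graphs with $\mu_3(G)\le 4$ that have no non-trivial 3-edge-cut. Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela and \v{S}koviera \cite{KMNS1} proved it for all bridgeless cubic graphs with $\mu_3(G)=3$, and in \cite{KMNS2} they determined which of these need five 1-factors.

Sun \cite{Sun} proved the conjecture for graphs with a circuit missing only one vertex, and for graphs with a 2-factor consisting of two circuits. His proofs start from two 1-factors with one common edge.

In Section \ref{two} we show that every such pair of 1-factors extends to a Berge-cover. We recall, but could not confirm, that a later version of Sun's work treats all graphs with such a pair; the proof given here is independent.

Section \ref{three} contains the main results. A bridgeless cubic graph has a Berge-cover if $\mu_3(G)\le 5$ (Theorem \ref{five}), or if $\mu_3(G)\le 6$ and it has no non-trivial 3-edge-cut (Theorem \ref{six}). The second result has to deal with graphs to which Section \ref{two} does not apply. It rests on an auxiliary cubic graph, which also handles many cyclic cores with up to 14 uncovered edges (Theorem \ref{fourteen}).

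Conjecture \ref{Berge} itself remains open. The last section explains where our arguments stop.

\section{Two 1-factors with one common edge}\label{two}

\subsection{Links and forks}

Let $M_1,M_2$ be 1-factors of a bridgeless cubic graph $G$ with $M_1\cap M_2=\{uv\}$, where no edge is parallel to $uv$. Put $J=E(G)-(M_1\cup M_2)$. The vertices $u$ and $v$ are each incident with two edges of $J$, say $up_1,up_2$ and $vq_1,vq_2$. Every other vertex is incident with one. Hence $p_1,p_2,q_1,q_2$ are distinct.

Delete $u$ and $v$, and add new edges $e=p_1p_2$ and $e'=q_1q_2$. The resulting cubic graph $G_0$ is connected, because $uv$ is not a bridge. It has a 3-edge-coloring with classes $M_1-uv$, $M_2-uv$ and $A$, where $A$ consists of $e$, $e'$ and the remaining edges of $J$.

A path or circuit of $G_0$ is {\em alternating} if its edges are alternately in $A$ and not in $A$. A {\em segment} is an alternating path whose first and last edges are in $A$; it may be a single edge. A vertex set is {\em closed} if no edge of $A$ leaves it. The vertex sets of segments and of alternating circuits are closed. A path can enter a closed set only by an edge outside $A$. So an alternating path that has just entered a segment or an alternating circuit can be continued along it in exactly one direction.

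\begin{lemma}\label{reach}
Let $S$ be a segment and $Y$ a union of alternating circuits such that $S\cup Y$ is connected. Then every vertex $z$ of $S\cup Y$ is joined to an end of $S$ by a segment in $S\cup Y$.
\end{lemma}

\begin{proof}
If $z$ lies on $S$, follow $S$, starting with the edge of $A$ at $z$. Now add the circuits of $Y$ one at a time, each meeting the graph built so far. From a new vertex $z$, follow the new circuit, starting with the edge of $A$ at $z$, to the first old vertex $z'$. Then append the segment already found for $z'$.
\end{proof}

A {\em link} is an alternating path in $G_0-\{e,e'\}$ from some $p_i$ to some $q_j$. Its first and last edges are not in $A$. A link $R$ from $p_i$ to $q_j$ gives the 1-factor
\[
N(R)=\big((A-\{e,e'\})\oplus R\big)\cup\{up_{3-i},\,vq_{3-j}\}
\]
of $G$. Two links are {\em complementary} if they have no common end.

\begin{lemma}\label{criterion}
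Three 1-factors of $G$ cover $J$ in each of the following cases.\\
1) Some alternating circuit contains both $e$ and $e'$.\\
2) There are complementary links $R_1,R_2$, and alternating circuits $K$ through $e$ and $K'$ through $e'$, such that no edge of $A\cap R_1\cap R_2$ lies in $K\cup K'$.
\end{lemma}

\begin{proof}
If $R_1,R_2$ are complementary, then $N(R_1)\cup N(R_2)$ contains all edges of $J$ outside $R_1\cap R_2$. In case 1), deleting $e$ and $e'$ from the circuit leaves two disjoint links, and we are done.

Suppose that 2) holds and 1) does not. It suffices to find a 1-factor that contains $A-(K\cup K')$. If $K$ and $K'$ are disjoint, take $(A\oplus K\oplus K')\cup\{uv\}$. Otherwise follow $K-e$ from $p_1$ to its first vertex on $K'$, and continue alternately along $K'$ to the first end of $e'$. This is a link $R\subseteq K\cup K'$, and we take $N(R)$.
\end{proof}

Let $Z$ be a closed set that avoids $p_1,p_2$. A {\em $Z$-fork to $\{y,y'\}$} is a pair of disjoint alternating paths in $G_0-e$, its {\em branches}, which start at $p_1$ and $p_2$ and meet $Z$ only in their last vertices $y,y'$, in either order. Forks at $e'$ are defined in the same way. The exchange step in the next proof is the usual one for matching $\Delta$-matroids \cite{Bouchet}.

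\begin{lemma}\label{fork}
Let $X$ be closed, and let $C,C^*$ be alternating circuits through $e$ such that $C$ meets $X$ and $C^*$ does not. Then there is a segment $S\subseteq C-e$ with ends $y_1,y_2\in X$ such that, for $Z=X\cup V(S)$, the graph $C\cup C^*$ contains a $Z$-fork to $\{y_1,y_2\}$ and also one of the following:\\
(a) an alternating circuit through $e$ that avoids $Z$;\\
(b) a $Z$-fork to $\{t,y_2\}$, where $t\in V(S)-X$ and the subpath $S[y_1,t]$ is a segment.
\end{lemma}

\begin{proof}
Call a segment $S\subseteq C-e$ {\em admissible} if its ends are in $X$ and $C\cup C^*$ contains an $(X\cup V(S))$-fork to them. The shortest subpath of $C-e$ containing $V(C)\cap X$ is admissible. Let $S$ be a shortest admissible segment, and let $F$ be a $Z$-fork in $C\cup C^*$ to its ends $y_1,y_2$.

Suppose that (a) fails. Then $C^*$ meets $Z$. Following $C^*-e$ from both ends gives a $Z$-fork $F^*$ to two vertices $t_1,t_2\in V(S)-X$.

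Let $A_0$ be the set of edges of $A-e$ with ends outside $Z$. The matchings $L=A_0\oplus F$ and $L^*=A_0\oplus F^*$ cover every vertex outside $Z$. Inside $Z$ they cover exactly $y_1,y_2$ and exactly $t_1,t_2$, respectively. So $L\oplus L^*=F\oplus F^*$ has a component $W$ that is a path from $y_1$ to one of $y_2,t_1,t_2$.

The matching $L\oplus W$ covers every vertex outside $Z$. Inside $Z$ it covers either nothing, or exactly $y_2$ and one $t\in\{t_1,t_2\}$. Hence $(L\oplus W)\oplus A_0\subseteq F\cup F^*$ consists of alternating circuits and paths. The ends of these paths are $p_1,p_2$ and, in the second case, $y_2,t$. A path joining $p_1$ to $p_2$ would give (a). So we obtain a $Z$-fork to $\{t,y_2\}$.

If $S[y_1,t]$ is not a segment, then $S[t,y_2]$ is one. In that case extend the branch ending at $t$ along $S[t,y_2]$ to the first vertex $y\in X$. This shows that $S[y,y_2]$ is admissible, contrary to the choice of $S$. Thus (b) holds.
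\end{proof}

\subsection{Extension to a Berge-cover}

\begin{theorem}\label{one}
Let $G$ be a bridgeless cubic graph. Any two 1-factors of $G$ with at most one common edge belong to a Berge-cover.
\end{theorem}

\begin{proof}
If the two 1-factors are disjoint, the remaining edges form a third one. If their common edge has a parallel edge, exchanging these two edges in one of the 1-factors gives a disjoint pair, and four 1-factors suffice. So we may use the notation above, and we have to cover $J$ by three 1-factors.

The components of $A\cup(M_1-uv)$ and of $A\cup(M_2-uv)$ are the {\em Kempe circuits}, of two types. Distinct circuits of the same type are disjoint. As $G_0$ is connected, there are Kempe circuits $C_0,\dots,C_r$ such that $e\in C_0$, $e'\in C_r$, and consecutive ones meet. Choose $r$ minimum. By Lemma \ref{criterion} we may assume $r\ge1$.

Let $C_0^*$ and $C_r^*$ be the other Kempe circuits through $e$ and $e'$. The circuits $C_0^*$ and $C_1$ are distinct and of the same type. Together with the symmetric statement and the minimality of $r$, this gives:
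\begin{itemize}
\item $C_0^*$ avoids $C_1,\dots,C_r$, and $C_r^*$ avoids $C_0,\dots,C_{r-1}$;
\item if $r\ge2$, then $C_0\cup C_0^*$ and $C_r\cup C_r^*$ are disjoint.
\end{itemize}
We verify condition 2) of Lemma \ref{criterion}.

\medskip\noindent
{\bf Case 1: $r=1$.} Apply Lemma \ref{fork} to $C_0$, $C_0^*$ and $X=V(C_1)$. A {\em tail} is an alternating path in $(C_1\cup S)-e'$ that starts at $q_1$ or $q_2$ and ends with an edge of $A$. Two tails with different starts that end at the two ends of a $Z$-fork extend along its branches to complementary links. The common edges of these links are those of the tails.

Let $\alpha_i$ be the tail in $C_1-e'$ that ends at $y_i$. Let $\beta_j$ be the tail that follows $C_1-e'$ from $q_j$ to its first vertex on $S$, and then follows $S$ to one of its ends. We use the following observation.
\begin{quote}
$(*)$ If a subpath of $C_1-e'$ runs from $q_{3-j}$ to a vertex of $S$, then its common edges with $\beta_j$ lie in $C_1\cap S$.
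\end{quote}
Indeed, it shares no edge with the part of $\beta_j$ before $S$.

Suppose that (a) holds. Let $K$ be the circuit from (a) and let $K'=C_1^*$. Both avoid $S$. If $\beta_1,\beta_2$ have different ends, use them. If both end at $y_i$, use $\alpha_{3-i}$ and the tail $\beta_j$ with the other start. In both cases all common edges lie in $S$.

Suppose that (b) holds. Let $K=C_0^*$ and $K'=C_1^*$. Both avoid $C_1\cap S$. Put $T=S[y_1,t]$. There is a $Z$-fork to $y_2$ and either end of $T$. Number $q_1,q_2$ so that $\alpha_2$ starts at $q_2$.
\begin{itemize}
\item If $\beta_1$ ends at $y_1$, use $\beta_1$ and $\alpha_2$.
\item If $\beta_1$ ends at $y_2$ and meets $T$, it reaches $t$ by an edge of $A$. Cut it off at $t$ and use it with $\alpha_2$.
\item Otherwise $\beta_1$ ends at $y_2$ and avoids $T$. Use it with the tail that follows $C_1-e'$ from $q_2$ to its first vertex on $T$, and then follows $T$ to one of its ends.
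\end{itemize}
By $(*)$, the common edges lie in $C_1\cap S$ in all three cases.

\medskip\noindent
{\bf Case 2: $r\ge2$.} Put $Y=C_1\cup\dots\cup C_{r-1}$ and $X=V(Y)$. Apply Lemma \ref{fork} at $e$ to $C_0,C_0^*$, and at $e'$ to $C_r,C_r^*$. We obtain disjoint segments $S$ and $S'$, with ends $y_1,y_2$ and $z_1,z_2$. Two segments in $Y\cup S\cup S'$ that pair the ends of a fork at $e$ with the ends of a fork at $e'$ extend to complementary links. The common edges of these links are those of the two segments.

Suppose that (a) holds at both $e$ and $e'$. The resulting circuits $K,K'$ avoid $Y\cup S\cup S'$. By Lemma \ref{reach}, a segment in this graph joins each $y_i$ to some $z_j$, and each $z_j$ to some $y_i$. A subgraph of $K_{2,2}$ with no isolated vertex has a perfect matching. So the two required segments exist.

Otherwise we may assume that (b) holds at $e$. Put $T=S[y_1,t]$. Put $T'=S'$ if (a) holds at $e'$, and otherwise let $T'=S'[z_1,t']$ be the segment from (b). By Lemma \ref{reach}, a segment in $Y\cup T'$ joins $y_2$ to an end $z$ of $T'$. There is a fork at $e'$ to $\{z,z^*\}$ for some $z^*\in\{z_1,z_2\}\subseteq X$. Again by Lemma \ref{reach}, a segment in $Y\cup T$ joins $z^*$ to an end $y$ of $T$, and there is a fork at $e$ to $\{y,y_2\}$. As $T$ and $T'$ are disjoint, the common edges of the two segments lie in $Y$. Take $K=C_0^*$ and $K'=C_r^*$.
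\end{proof}

\begin{lemma}\label{flow}
If a bridgeless cubic graph $G$ has a $\mathbb{Z}_2^2$-flow that vanishes on at most one edge, then it has two 1-factors with at most one common edge.
\end{lemma}

\begin{proof}
A nowhere-zero flow is a 3-edge-coloring, so let the flow vanish exactly on $uv$. The other two edges at $u$ have a common value $\alpha$, and those at $v$ have a common value $\beta$. Choose a non-zero $\gamma\notin\{\alpha,\beta\}$. The edges with value $0$ or $\gamma$ form a 1-factor $M$.

Along the circuits of $G-M$ the values alternate, except at $u$ and $v$. So either all these circuits are even, or exactly two are odd, one through $u$ and one through $v$. Accordingly, $G$ has a 1-factor that meets $M$ in no edge, or only in $uv$.
\end{proof}

Following Jaeger, a snark is {\em strong} if deleting any edge and suppressing its ends leaves a graph that is not 3-edge-colorable. We impose no condition on girth or cyclic connectivity here. Theorem \ref{one} and Lemma \ref{flow} give the following.

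\begin{corollary}
Every counterexample to Conjecture \ref{Berge} is a strong snark.
\end{corollary}

\section{Three 1-factors and their core}\label{three}

We use the terminology of \cite{Steffen}. Let $M_1,M_2,M_3$ be 1-factors of $G$, and put $\U=E_0$, ${\cal M}=E_2\cup E_3$ and $k=|\U|$. The subgraph $G_c$ formed by $\U\cup{\cal M}$ is a {\em $k$-core}. It is {\em cyclic} if $E_3=\emptyset$, and {\em optimal} if $k=\mu_3(G)$.

The edges at a vertex are covered $(1,1,1)$, $(2,1,0)$ or $(3,0,0)$ times. Hence ${\cal M}$ is a 1-factor of $G_c$, the set $\U\cup E_2$ is a 2-factor of $G_c$, and $k=|E_2|+2|E_3|$. The {\em label} of an edge of $E_2$ is the index $i$ for which it is not in $M_i$.

\subsection{Small optimal cores}

We use Kotzig's theorem \cite{Kotzig} that a connected graph with exactly one 1-factor has a bridge belonging to that 1-factor. As we recall it, the bound $\mu_3(G)\ge6$ for strong snarks, which is the first assertion below, is due to \cite{KMNS3}.

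\begin{lemma}\label{small}
Let $G$ be a bridgeless cubic graph in which any two 1-factors have at least two common edges. Then $\mu_3(G)\ge6$. If $\mu_3(G)=6$ and $G$ has no non-trivial 3-edge-cut, then every optimal core is cyclic, and each label occurs in it exactly twice.
\end{lemma}

\begin{proof}
Let $G_c$ be an optimal core with $k\le6$. If $E_3=\emptyset$, the edges with a given label form the intersection of two 1-factors. So $k=6$ and each label occurs twice. It remains to show that $E_3\ne\emptyset$ forces $k=6$ and a non-trivial 3-edge-cut.

As observed in \cite{Steffen}, a circuit $D$ that alternates between ${\cal M}$ and $\U$ carries all three labels. Indeed, if label $i$ is missing, replacing $M_i$ by $M_i\oplus D$ decreases $k$.

Let $E_3=\{uv\}$, so that $|E_2|\le4$. If $u$ and $v$ lie on the same circuit of $\U\cup E_2$, each of its two $u$-$v$ paths forms such an alternating circuit with $uv$. Then $|E_2|\ge6$, which is false. So $u$ and $v$ lie on different circuits. Each of these contains an edge of $E_2$, since $G$ has no loop.

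Identify $1,2,3$ with the non-zero elements of $\mathbb{Z}_2^2$. Give each edge the sum of the indices of the $M_i$ containing it. This is a flow; it vanishes exactly on $\U\cup E_3$ and equals the label on $E_2$. Suppose that every circuit of $\U\cup E_2$ misses some label. Adding a missing label along each circuit gives a flow that vanishes only on $uv$, contrary to Lemma \ref{flow}.

So some circuit contains three edges of $E_2$. It follows that $|E_2|=4$, that $k=6$, and that one of the circuits through $u$ and $v$ is a triangle. This triangle is a side of a non-trivial 3-edge-cut.

Now let $|E_3|\ge2$, so that $|E_2|\le2$. Then no circuit alternates between ${\cal M}$ and $\U$, and ${\cal M}$ is the only 1-factor of $G_c$. By Kotzig's theorem a component of $G_c$ has a bridge $z$, which must be in $E_3$. Let $X_1,X_2$ be its two sides in that component. Both have odd order.

Every edge of $\partial(X_i)-z$ is incident with an end of an edge of $E_2$ inside $X_i$. As $G$ is bridgeless, each $X_i$ contains an edge of $E_2$, and hence exactly one. So $k=6$, and $\partial(X_1)$ is a non-trivial 3-edge-cut.
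\end{proof}

Theorem \ref{one} and Lemma \ref{small} give the first main result.

\begin{theorem}\label{five}
Every bridgeless cubic graph $G$ with $\mu_3(G)\le5$ has a Berge-cover.
\end{theorem}

\subsection{Cyclic cores}

\begin{theorem}[Edmonds \cite{Edmonds}]\label{Edmonds}
Let $x$ be a non-negative function on the edges of a graph. Suppose that $x(\partial(\{v\}))=1$ for every vertex $v$, and $x(\partial(X))\ge1$ for every vertex set $X$ of odd order. Then $x$ is a convex combination of characteristic vectors of 1-factors.
\end{theorem}

If $|X|$ is odd and $x(\partial(X))=1$, then every 1-factor in such a combination has exactly one edge in $\partial(X)$. In a bridgeless cubic graph the constant function $\frac13$ satisfies the hypotheses, so every edge lies in a 1-factor. The two-step choice in the next proof is due to Kaiser, Kr\'al' and Norine \cite{KKN}.

\begin{lemma}\label{random}
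Let $Q$ be a bridgeless cubic graph and $R\subseteq E(Q)$. If $|R|\le14$, then $Q$ has 1-factors $N_1,N_2$ with $N_1\cap N_2\cap R=\emptyset$. If $|R|\le5$, both can be chosen to avoid a prescribed edge $h$.
\end{lemma}

\begin{proof}
Choose $N_1$ at random according to a convex combination for the constant function $\frac13$. It has exactly one edge in every 3-edge-cut. Hence the function with value $\frac15$ on $N_1$ and $\frac25$ elsewhere satisfies the hypotheses of Theorem \ref{Edmonds}. Choose $N_2$ at random according to this function.

Each edge lies in $N_1\cap N_2$ with probability $\frac1{15}$. The edge $h$ lies in neither 1-factor with probability $\frac23\cdot\frac35=\frac6{15}$. Both assertions follow from the union bound.
\end{proof}

Let $G_c$ be a cyclic core. Delete $E_2$ from $G$ and double every edge of $\U$. The result is a cubic graph $H$, possibly disconnected, and every 1-factor of $H$ gives a 1-factor of $G$. Up to suppressing digons, $H$ is one of the two graphs in the criterion for Fulkerson-covers in \cite{HNWZZ}.

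Delete all bridges of $H$. The vertex sets of the remaining components are the {\em pieces}. An {\em end piece} is a piece incident with exactly one bridge. Write $\U_B$ for the set of edges of $\U$ inside a piece $B$. For $f\in\partial_G(B)$, a matching of $G[B]$ is {\em $f$-rooted} if it covers every vertex of $B$ except the end of $f$.

\begin{lemma}\label{pieces}
Let $B$ be a piece.\\
1) If $B$ is incident with no bridge and $|\U_B|\le14$, then two 1-factors of $G[B]$ cover $\U_B$.\\
2) If $B$ is an end piece with bridge $g$ and $|\U_B|\le5$, then two $g$-rooted matchings cover $\U_B$.
\end{lemma}

\begin{proof}
In case 1) let $Q=H[B]$. In case 2) let $w$ be the end of $g$ in $B$. Its two edges in $H[B]$ are not parallel, since otherwise $B$ would be incident with a second bridge. Suppress $w$ to obtain $Q$, and let $h$ be the new edge. In both cases $Q$ is a bridgeless cubic graph. In case 2), its 1-factors avoiding $h$ give $g$-rooted matchings.

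For each $a\in\U_B$ choose an end of $a$, and let $s_a$ be the edge of $Q$ at this end other than the two copies of $a$. A 1-factor of $Q$ that avoids $s_a$ contains a copy of $a$. Apply Lemma \ref{random} to $R=\{s_a:a\in\U_B\}$.
\end{proof}

\begin{theorem}\label{fourteen}
Let $G$ be a bridgeless cubic graph with a cyclic $k$-core, where $k\le14$. If no edge-cut consists of one edge of $E_1$ together with edges of $E_2$, then $G$ has a Berge-cover.
\end{theorem}

\begin{proof}
The hypothesis says that $H$ is bridgeless. By Lemma \ref{pieces}, two 1-factors cover $\U$. Add $M_1,M_2,M_3$.
\end{proof}

\subsection{Six uncovered edges}

\begin{theorem}\label{six}
Let $G$ be a bridgeless cubic graph without non-trivial 3-edge-cuts. If $\mu_3(G)\le6$, then $G$ has a Berge-cover.
\end{theorem}

\begin{proof}
By Theorem \ref{one} and Lemma \ref{small}, we may assume that $G$ has a cyclic 6-core in which each label occurs twice. It suffices to cover $\U$ by two 1-factors. Note that $G$ has no 2-edge-cut. Otherwise, since $|V(G)|\ge12$, moving an end of a cut edge out of the larger side would give a non-trivial 3-edge-cut.

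\begin{claim}\label{cut}
Let $\partial_H(X)=\{g\}$ with $g\in M_i$. Then $\partial_G(X)$ consists of $g$, both edges with label $i$, and one edge with each other label. Each side of this cut contains at least two edges of $\U$.
\end{claim}

Let $i=1$, and let $n_j$ be the number of edges with label $j$ in $\partial_G(X)$. Since $|X|$ is odd, the numbers
\[
1+n_1+n_2+n_3,\qquad 1+n_2+n_3,\qquad n_1+n_3,\qquad n_1+n_2
\]
are odd. So $n_2=n_3=1$ and $n_1\in\{0,2\}$. If $n_1=0$, we have a 3-edge-cut with two non-adjacent edges, which is non-trivial. Hence $n_1=2$. On either side, the four ends of the edges of $E_2$ in the cut are covered by edges of $\U$ on that side. This proves the claim.

\medskip
If no piece is incident with two or more bridges, then every end piece contains at most four edges of $\U$. We apply Lemma \ref{pieces} to every piece and add the bridges to both matchings. So assume that some piece is incident with at least two bridges.

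Define $x$ to be $\frac12$ on $\U$, $\frac13$ on $E_1$ and $\frac16$ on $E_2$. Then
\[
x(\partial_G(X))=\tfrac16\big(|\partial_G(X)|+|\partial_H(X)|\big)
\]
for every $X$. By Claim \ref{cut}, $x$ satisfies the hypotheses of Theorem \ref{Edmonds}. Write $x$ as a convex combination of a family $\N$ of 1-factors with positive {\em weights}. The members of $\N$ containing an edge $f$ have total weight $x(f)$.

For an end piece $B$ we have $x(\partial_G(B))=1$, so every member has exactly one edge in $\partial_G(B)$. In any 1-factor that meets $\partial_G(B)$ only in $f$, the part inside $B$ may be replaced by any $f$-rooted matching.

\begin{claim}\label{free}
Let $B$ be an end piece with bridge $g$ and $\U_B=\{a_1,a_2\}$. Let $N_1,N_2$ be 1-factors of $G$, each with exactly one edge in $\partial_G(B)$, such that $g\in N_1$. Then they can be changed inside $B$ so as to cover $\U_B$.
\end{claim}

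By Claim \ref{cut}, each of the four ends of $a_1,a_2$ is incident with an edge of $E_2\cap\partial_G(B)$. Let $f$ be the edge of $N_2$ in $\partial_G(B)$. If $f=g$, use Lemma \ref{pieces}. Otherwise we may assume that $f\in E_2$ is adjacent to $a_1$.

A member containing $a_1$ contains $g$ or one of the two edges of $E_2$ adjacent to $a_2$. Since $\frac12>\frac16+\frac16$, some member contains $a_1$ and $g$. If some member contains $a_2$ and $f$, we are done. If not, the weight $\frac12$ of $a_2$ comes only from $g$ and one edge of $E_2$, whose weights also add up to $\frac12$. Then every member containing $g$ contains $a_2$. So some $g$-rooted matching contains both $a_1$ and $a_2$. This proves the claim.

\medskip
In a component of $H$, the pieces and bridges form a tree. Consider such a tree with a piece incident with at least two bridges. By Claim \ref{cut} it has two or three end pieces. A piece incident with exactly two bridges contains an edge of $\U$, as $G$ has no 2-edge-cut.

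\medskip\noindent
{\bf Case 1: there are three end pieces $B_1,B_2,B_3$.} Each contains exactly two edges of $\U$, and no other piece contains any. So their bridges $g_1,g_2,g_3$ lead to one central piece. This piece is a side of a 3-edge-cut, and hence a single vertex. Any two of the $B_i$ are joined by two edges of $E_2$. These are the edges of $E_2$ outside the cut of the third end piece, so their labels differ by Claim \ref{cut}.

Let $\U_{B_3}=\{a_1,a_2\}$, and number the 1-factors so that $g_3\in M_3$. Call an edge $f\in E_2$ adjacent to $a_i$ {\em good} if some $f$-rooted matching of $B_3$ contains $a_{3-i}$. Since $x(a_{3-i})>x(g_3)$, each $a_i$ is adjacent to a good edge. We show that there are good edges at $a_1$ and at $a_2$ that lead to different pieces. This is clear if the two edges of $E_2$ at $a_1$ lead to the same piece. So assume that each $a_i$ sends one edge to $B_1$ and one to $B_2$.

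The two edges with label 3 lead to different pieces. Hence so do the edges of $\partial_G(B_3)$ with labels 1 and 2. For $j\in\{1,2\}$, let $w_j\in B_3$ be the end of this edge with label $j$, and let $w_jw_j'\in\U$. Take the edges of $M_j$ inside $B_3$ and add the edge of $\U_{B_3}$ that avoids $w_j$. This matching misses only $w_j'$. So the edges of $E_2$ at $w_1'$ and $w_2'$ are good, and they lead to different pieces.

If these two good edges are adjacent to different edges $a_i$, they are as required. Otherwise one of them can be paired with a good edge at the other $a_i$.

Let $f_1$ and $f_2$ be the chosen edges, leading to $B_1$ and $B_2$. A member of $\N$ containing $f_1$ avoids $g_1$ and $g_3$, so it contains $g_2$. Likewise a member containing $f_2$ contains $g_1$. Change two such members inside $B_3$ so as to cover $\U_{B_3}$. Then apply Claim \ref{free} to $B_1$ and $B_2$.

\medskip
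From now on there are two end pieces $B,B'$, with bridges $g,g'$. At least one edge of $\U$ lies between them, so we may assume that $|\U_B|=2$ and $|\U_{B'}|\in\{2,3\}$. By Claim \ref{cut}, no other component of $H$ has a bridge.

The graph $H$ has a 1-factor $N_0$ containing all its bridges. To see this, use Lemma \ref{pieces} for the pieces with at most one bridge. In a piece with two bridges, join their ends by a new edge. This gives a bridgeless cubic graph, and we take a 1-factor through the new edge.

\medskip\noindent
{\bf Case 2: $|\U_{B'}|=2$.} Let $b_1,b_2$ be the two edges of $\U$ outside $B\cup B'$. By Claim \ref{free} it suffices to cover $g,g',b_1,b_2$ by two 1-factors from $\N\cup\{N_0\}$.

If a member of $\N$ contains $b_1$ and $b_2$, use it with $N_0$. Otherwise every member contains exactly one of them. If a member contains $g$ and $g'$, use it with a member containing the missing $b_i$.

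In the remaining case, the members containing $g$ or $g'$ have total weight $\frac23>\frac12$. So both $b_1$ and $b_2$ occur among them. Join an edge of $\{g,g'\}$ to an edge of $\{b_1,b_2\}$ when some member contains both. This subgraph of $K_{2,2}$ has no isolated vertex. A perfect matching of it gives the two required members.

\medskip\noindent
{\bf Case 3: $|\U_{B'}|=3$.} There is exactly one piece between $B$ and $B'$, and it contains a single edge $b$ of $\U$. This piece has even order. Its cut in $G$ consists of $g,g'$ and edges adjacent to $b$. Hence a member containing $b$ and $g'$ also contains $g$. If such a member exists, change two copies of it inside $B$ and $B'$ according to Lemma \ref{pieces}. So assume that no member contains both $b$ and $g'$.

We find a member $N_2$ containing $b$ such that some $g'$-rooted matching of $B'$ contains $\U_{B'}-N_2$. Suppose first that a member $N$ contains $g'$ and at least two edges of $\U_{B'}$. If it contains all three, any member containing $b$ will do. Otherwise let $a$ be the missing edge. Then $N$ contains neither $a$ nor $b$. As $x(a)+x(b)=1$, some member $N_2$ contains both.

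Now suppose that every member containing $g'$ has at most one edge of $\U_{B'}$. The weighted mean of $|N\cap\U_{B'}|$ over $N\in\N$ is $\frac32$. The members containing $g'$ contribute at most $\frac13$ to it. Those containing neither $g'$ nor $b$ have weight $\frac16$ and contribute at most $\frac12$. So the members containing $b$, which have weight $\frac12$, contribute at least $\frac23$. One of them, $N_2$, therefore contains at least two edges of $\U_{B'}$. The third lies in a $g'$-rooted matching by Lemma \ref{pieces}.

Put this $g'$-rooted matching into $N_0$ to obtain $N_1$. Then $N_1\cup N_2$ covers $b$ and $\U_{B'}$, and $g\in N_1$. Claim \ref{free}, applied to $B$, completes the proof.
\end{proof}

\section{Remark on larger cores}

The first cases left open are $\mu_3(G)=6$ in the presence of a non-trivial 3-edge-cut, and $\mu_3(G)=7$. In the first case a 3-edge-cut may consist of one edge of $E_1$ and two edges of $E_2$. The function $x$ used above then has sum $\frac23$ on this cut, so Theorem \ref{Edmonds} does not apply.

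In the second case the argument of Lemma \ref{small} no longer excludes a non-cyclic core. It may consist of a 5-circuit and a 7-circuit joined by an edge of $E_3$, and for such a core the graph $H$ is not defined.

Another natural aim is to extend Theorem \ref{one} to all graphs with a 2-factor that has only two odd circuits. For these graphs Sun and Wang \cite{SunWang} obtained a cover by eleven 1-factors.

\begin{thebibliography}{99}

\bibitem{Bouchet} A.~Bouchet, Matchings and $\Delta$-matroids, Discrete Appl. Math. 24 (1989) 55--62.

\bibitem{Edmonds} J.~Edmonds, Maximum matching and a polyhedron with 0,1-vertices, J. Res. Nat. Bur. Standards 69B (1965) 125--130.

\bibitem{HNWZZ} R.~Hao, J.~Niu, X.~Wang, C.-Q.~Zhang, T.~Zhang, A note on Berge-Fulkerson coloring, Discrete Math. 309 (2009) 4235--4240.

\bibitem{KKN} T.~Kaiser, D.~Kr\'al', S.~Norine, Unions of perfect matchings in cubic graphs, in: Topics in Discrete Mathematics, Springer (2006) 225--230.

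\bibitem{KMNS1} J.~Karab\'a\v{s}, E.~M\'a\v{c}ajov\'a, R.~Nedela, M.~\v{S}koviera, Berge's conjecture for cubic graphs with small colouring defect, J. Graph Theory 109 (2025); arXiv:2210.13234.

\bibitem{KMNS2} J.~Karab\'a\v{s}, E.~M\'a\v{c}ajov\'a, R.~Nedela, M.~\v{S}koviera, Cubic graphs of colouring defect 3 and conjectures of Berge and Alon-Tarsi, arXiv:2505.17569.

\bibitem{KMNS3} J.~Karab\'a\v{s}, E.~M\'a\v{c}ajov\'a, R.~Nedela, M.~\v{S}koviera, Colouring defect of strong snarks (cited from memory; not used in the proofs).

\bibitem{Kotzig} A.~Kotzig, On the theory of finite graphs with a linear factor II, Mat.-Fyz. \v{C}asopis 9 (1959) 136--159.

\bibitem{Maz} G.~Mazzuoccolo, The equivalence of two conjectures of Berge and Fulkerson, J. Graph Theory 68 (2011) 125--128.

\bibitem{Steffen} E.~Steffen, 1-factor and cycle covers of cubic graphs, J. Graph Theory 78 (2015) 195--206; arXiv:1209.4510.

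\bibitem{Sun} W.~Sun, Covering a cubic graph by 5 perfect matchings, arXiv:1601.03248.

\bibitem{SunWang} W.~Sun, F.~Wang, Perfect matching covers of cubic graphs of oddness 2, Electron. J. Combin. 26(1) (2019) \#P1.42.

\end{thebibliography}

\end{document}
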